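\documentclass[10pt,a4paper]{article}
\usepackage[a4paper,left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\ud}{\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bfeta}{\pmb{\eta}}
\newcommand{\Wp}{\mathbf W^{\perp}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\newtheorem{exa}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}

\title{Linear-quadratic mean-field games with rough common noise:\\
a short proof by linearization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Friz, Gasteratos, Horst and
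Theodorakopoulos on linear-quadratic (LQ) mean-field games (MFG) with rough common
noise. The equilibrium is written in closed form through two deterministic linear
rough differential equations, and one energy identity shows that the matrices inverted
in this formula have bounded inverses. The maximum principle, global solvability of
the rough Riccati equation, local Lipschitz continuity of the It\^o--Lions--Lyons map
and Brownian randomization then follow quickly. We also show by an example that one
assumption of the original theorem, harmless for truly rough noise, must in general be
understood to constrain a Gubinelli derivative as well.
\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field games \cite{LL07,HMC06} model equilibria among many small agents who
interact through their distribution. A noise that acts on all agents makes this
distribution random. Rough stochastic calculus \cite{FHL21} allows one to freeze such
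a common noise, regard it as a deterministic rough path $\bfeta$, and ask how the
equilibrium responds to it. Games of this kind were formulated by Friz, Gasteratos,
Horst and Theodorakopoulos \cite{FGHT26} and by Bayraktar, He, Yu and Yuan
\cite{BHYY26}. The second paper obtains existence by compactness. The first treats the
LQ case, and its main result \cite[Theorem 1.2]{FGHT26} comprises a stochastic maximum
principle (SMP), well-posedness, stability and randomization. The purpose of this paper
is to prove that result by a more direct argument.

\subsection{Problem formulation}

Given a deterministic controlled path $m=(m,m')$, a representative agent chooses an
admissible control $\alpha\in\mathcal A$ for the $\R^d$-valued state
\begin{equation}\label{eq:state}
\ud X_t=(A_tX_t+B_t\alpha_t+C_tm_t)\,\ud t+\Sigma_t\,\ud W_t
+(A^1_tX_t+C^1_tm_t)\,\ud\bfeta_t,\qquad X_0=\xi,
\end{equation}
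so as to minimize $\mathcal J^m(\alpha):=\E[\mathsf c^m(X,\alpha)]$, where
\begin{equation}\label{eq:cost}
\begin{aligned}
\mathsf c^m(X,\alpha):={}&\frac12\int_0^T\Big(X_t^\top Q_tX_t+\alpha_t^\top R_t\alpha_t
+(X_t-S_tm_t)^\top\bar Q_t(X_t-S_tm_t)\Big)\ud t\\
&+\frac12\Big(X_T^\top QX_T+(X_T-Sm_T)^\top\bar Q(X_T-Sm_T)\Big).
\end{aligned}
\end{equation}
As in \cite{FGHT26}, the matrices $Q,\bar Q,S$ without time index belong to the
terminal cost. Function spaces and the notion of solution are recalled in
Section~\ref{sec:prelim}.

\begin{defn}[Solution of the rough LQ MFG]
A pair $(\alpha,m)\in\mathcal A\times\mathscr D^{\beta,\beta'}_\eta$ solves the game if
$\alpha$ minimizes $\mathcal J^m$ and the associated state satisfies
\begin{equation}\label{eq:cons}
m_t=\E[X_t],\qquad m'_t=(A^1_t+C^1_t)\E[X_t],\qquad t\in[0,T].
\end{equation}
\end{defn}

\subsection{Setting, main results and ideas of proof}

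We abbreviate
\begin{gather*}
\Gamma_t:=B_tR_t^{-1}B_t^\top,\qquad D:=A^1+C^1,\\
H_t:=Q_t+\bar Q_t,\qquad G:=Q+\bar Q,\qquad
\bar H_t:=H_t-\bar Q_tS_t,\qquad \bar G:=G-\bar QS .
\end{gather*}
The first of the following assumptions is in force throughout.
\begin{enumerate}[label=(H\arabic*),ref=(H\arabic*)]
\item\label{H1} The matrices $A_t,B_t,C_t,Q_t,\bar Q_t,R_t,S_t$ are deterministic and
continuous in $t$, with $R_t\succ0$ and $Q_t,\bar Q_t,Q,\bar Q\succeq0$. The $p$-tuples
of $d\times d$ matrices $A^1=(A^1_j)_{j\le p}$ and $C^1=(C^1_j)_{j\le p}$ belong to
$\mathscr D^{\beta,\beta'}_\eta$. Moreover $\Sigma\in\mathbb B$, and $\xi$ is
$\mathcal F_0$-measurable with finite moments of all orders.
\item\label{H2}
\begin{enumerate}[label=(\alph*)]
\item $v^\top\bar H_tv\ge0$ and $v^\top\bar Gv\ge0$ for all $v\in\R^d$ and all $t$.
\item The solution of $\ud e=C^\top e\,\ud t+(C^1)^\top e\,\ud\bfeta$, $e_0=I$, has the
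form $e_t=\lambda_tI$ with $\lambda_t>0$.
\item $\sum_{i,j}[C^1_i,D_j]_s\,\eta^{(2),ij}_{s,t}=o(t-s)$ uniformly in $s$, where
$[\cdot,\cdot]$ is the matrix commutator.
\end{enumerate}
\item\label{H3} The coefficients $A^1,C^1$ are functions of $\bfeta\in\mathscr C$,
Lipschitz on bounded sets for the distance $\|\cdot\,;\cdot\|_{\beta,\beta'}$, and
\ref{H2}(a),(b) hold for every $\bfeta\in\mathscr C$.
\end{enumerate}

Assumption \ref{H1} collects (S1-R), (S2), (S3) and the moment conditions of
\cite{FGHT26}, and \ref{H3} is implied by the hypotheses of their randomization
theorem. Assumption \ref{H2} corresponds to their (S4-R), which asks for (a), with
symmetric matrices, and for (b). If $e=\lambda I$ is read there as an identity of
controlled paths, then $e'=\lambda(C^1)^\top$ is scalar and (c) holds trivially. If it
is read only as an identity of paths, then (c) is still automatic for truly rough, for
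smooth and for one-dimensional $\eta$ (Remark~\ref{rmk:c}). For general $\bfeta$ the
second reading makes the well-posedness assertion false (Example~\ref{ex:area}), so (c)
cannot be omitted.

The optimality system of the agent is the rough forward-backward SDE (rough FBSDE)
\begin{equation}\label{eq:FBSDE}
\left\{\begin{aligned}
\ud X&=(AX-\Gamma Y+Cm)\,\ud t+\Sigma\,\ud W+(A^1X+C^1m)\,\ud\bfeta,& X_0&=\xi,\\
\ud Y&=-(HX+A^\top Y-\bar Q_tS_tm)\,\ud t+Z\,\ud W-(A^1)^\top Y\,\ud\bfeta,&
Y_T&=GX_T-\bar QSm_T .
\end{aligned}\right.
\end{equation}
With $m$ given by \eqref{eq:cons}, it is called the rough McKean--Vlasov FBSDE. The
rough Riccati equation of the game is
\begin{equation}\label{eq:Ric}
-\ud\bar P=\big(\bar P(A+C)+A^\top\bar P-\bar P\Gamma\bar P+\bar H\big)\ud t
+\big(\bar PD+(A^1)^\top\bar P\big)\ud\bfeta,\qquad \bar P_T=\bar G .
\end{equation}
We express everything through the $d\times d$ matrices $(\bar U,\bar V)$ solving the
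deterministic linear rough differential equation (RDE)
\begin{equation}\label{eq:Ham}
\left\{\begin{aligned}
\ud\bar U&=\big((A+C)\bar U-\Gamma\bar V\big)\ud t+D\bar U\,\ud\bfeta,&\bar U_T&=I,\\
\ud\bar V&=-\big(\bar H\bar U+A^\top\bar V\big)\ud t-(A^1)^\top\bar V\,\ud\bfeta,&
\bar V_T&=\bar G .
\end{aligned}\right.
\end{equation}
Both conditions are imposed at time $T$, so \eqref{eq:Ham} always has a unique global
solution. We write $(U,V)$ for the solution of the same system without interaction,
that is, with $C,C^1,S_t,S$ set to zero.

\begin{thm}\label{thm:main}
Assume \ref{H1}.
\begin{itemize}
\item[(i)] For every $m\in\mathscr D^{\beta,\beta'}_\eta$ the rough FBSDE
\eqref{eq:FBSDE} has a unique solution. The control $-R^{-1}B^\top Y$ is the unique
minimizer of $\mathcal J^m$, and $X$ is its state.
\item[(ii)] Under \ref{H2}, the matrices $U_t,\bar U_t$ are invertible for all $t$, and
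$\bar P=\bar V\bar U^{-1}$ is the unique global solution of \eqref{eq:Ric}. The game and
the rough McKean--Vlasov FBSDE each have exactly one solution. With the martingale
\begin{equation}\label{eq:N}
N_t:=U_0^{-1}(\xi-\E\xi)+\int_0^tU_s^{-1}\Sigma_s\,\ud W_s ,
\end{equation}
the equilibrium mean, state and control are
\begin{equation}\label{eq:formula}
m^*_t=\bar U_t\bar U_0^{-1}\E\xi,\qquad X^*_t=m^*_t+U_tN_t,\qquad
\alpha^*_t=-R_t^{-1}B_t^\top\big(\bar V_t\bar U_0^{-1}\E\xi+V_tN_t\big).
\end{equation}
These three objects, the equilibrium cost and the law $\mu=\mathcal L(X^*)$ are locally
Lipschitz in $(\bfeta,A^1,C^1,\xi)$, in the sense of Theorem~\ref{thm:stab}.
\item[(iii)] Under \ref{H3}, the equilibrium evaluated at an independent Brownian rough
path solves the MFG with pathwise common noise, in the sense of
Theorem~\ref{thm:rand}.
\end{itemize}
\end{thm}

\noindent{\bf Ideas of proof.}
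The only real issue is whether the inverses in \eqref{eq:N}--\eqref{eq:formula} exist.
Along a solution $(x,y)=(\bar Uv,\bar Vv)$, the quantity $\lambda^{-1}x^\top y$ has no
rough part, is non-increasing, and is non-negative at time $T$. This yields
$|v|\lesssim|\bar U_tv|$, and the same bound for $U$ is a special case. Variation of
constants then turns \eqref{eq:FBSDE} into a pair of martingales, one of which vanishes
by the terminal condition. The fixed-point problem becomes the linear equation
$\bar U_0v=\E\xi$ in $\R^d$. Stability and measurability are read off from
\eqref{eq:formula}.

\subsection{Contributions}

The results in Theorem~\ref{thm:main} are due to \cite{FGHT26}. What is new here is the
proof, the representation \eqref{eq:formula} and Example~\ref{ex:area}. The original
proof solves an auxiliary Volterra control problem with BSDE theory and decoupling
fields, transfers the solution to the rough setting, and symmetrizes \eqref{eq:Ric} in
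order to apply the non-explosion theorem for rough Riccati equations of \cite{BFLZ25}.
It also draws on the well-posedness of linear rough SDEs \cite{BCN24,HZ25} and on
measurability results from \cite{HZ25,FLZ24}, and it obtains stability by a Gr\"onwall
argument. We need none of these steps, and we never estimate a nonlinear equation.
Besides classical stochastic calculus and textbook properties of the Brownian rough
path, we quote only the construction of the rough integral. As by-products, the
filtration need not be Brownian, $\bar H_t$ and $\bar G$ need not be symmetric, and we
obtain a necessary and sufficient condition for well-posedness.

The ingredients have classical models. Writing a Riccati solution as a quotient of
solutions of a linear system is Radon's lemma, see \cite{Fre02}. Fundamental solutions
are used in this way for LQ MFGs without common noise in \cite{BSYY16}, and for linear
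FBSDEs in \cite{Yon99}. Differentiating $x^\top y$ is the usual way to exclude conjugate
points \cite{Cop71}, and it underlies the monotonicity method for FBSDEs \cite{HP95}. The
weight $e$ is taken from \cite[Proposition 3.35]{CD18} and \cite{FGHT26}. On the rough
side, affine rough terms are removed by a linear flow in \cite{HZ25,FGHT26}, and
single-agent maximum principles are derived by direct duality, in much greater
generality, in \cite{FHTZ26}. Our two calculus lemmas are special cases of results in
\cite{FHL21,BCN24,HZ25}. We include their proofs so that the argument is complete.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and states the two calculus lemmas, which are
proved in Appendix~\ref{app}. Section~\ref{sec:Ham} contains the key estimate and solves
the Riccati equation. Part (i) of Theorem~\ref{thm:main} is Theorem~\ref{thm:SMP}. Part
(ii) consists of Propositions~\ref{prop:key} and~\ref{prop:Ric} and
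Theorems~\ref{thm:fix} and~\ref{thm:stab}. Part (iii) is Theorem~\ref{thm:rand}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Frequently used notation}

The process $W$ is a $q$-dimensional Brownian motion for a filtration $(\mathcal F_t)$
satisfying the usual conditions. We write $\|\cdot\|_k$ for the $L^k$-norm and $\E_s$ for
$\E[\,\cdot\,|\mathcal F_s]$. The class $\mathbb B$ consists of the progressively
measurable processes $b$ with $\sup_t\|b_t\|_k<\infty$ for every $k<\infty$, and
$\mathcal A$ is the set of its $\R^\kappa$-valued members. Controls and the process $Z$
are identified up to $\ud t\otimes\mathbb P$-null sets.

For $s<t$ we put $h:=t-s$ and $\delta f_{s,t}:=f_t-f_s$. We write $r_{s,t}=O(h^a)$ if
$\sup_{s<t}\|r_{s,t}\|_k/h^a<\infty$ for every $k<\infty$. For deterministic $r$ this
supremum is denoted $|r|_a$. The norm of $C^\gamma$ is
$\|f\|_\gamma:=\|f\|_\infty+|\delta f|_\gamma$. Constants in $\lesssim$ may depend on $T$,
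the exponents, the dimensions and the coefficients, but they depend on
$(\bfeta,A^1,C^1)$ only through a number
\begin{equation}\label{eq:M}
M\ge\rho_\gamma(\bfeta,0)+\|A^1\|_{\beta,\beta'}+\|C^1\|_{\beta,\beta'} .
\end{equation}

\subsection{Rough path theory}

Fix $\gamma\in(\frac13,\frac12)$ and $0<\beta'\le\beta\le\gamma$ with
$\theta:=\gamma+\beta+\beta'>1$. Let $\mathscr C=\mathscr C^{0,\gamma}_g([0,T];\R^p)$ be
the Polish space of geometric rough paths $\bfeta=(\eta,\eta^{(2)})$, that is, the
closure of the canonical lifts of smooth paths under
\[
\rho_\gamma(\bfeta,\tilde{\bfeta}):=|\eta_0-\tilde\eta_0|
+|\delta\eta-\delta\tilde\eta|_\gamma+|\eta^{(2)}-\tilde\eta^{(2)}|_{2\gamma}.
\]
Its elements satisfy $\eta^{(2),ij}+\eta^{(2),ji}=\delta\eta^i\,\delta\eta^j$.

A pair $f=(f,f')$ of processes in $\mathbb B$ is a \emph{controlled path}, written
$f\in\mathbf D^{\beta,\beta'}_\eta$, if
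\[
\delta f=O(h^\beta),\qquad\delta f'=O(h^{\beta'}),\qquad
\E_sf^\sharp_{s,t}=O(h^{\beta+\beta'}),\qquad\text{where }
f^\sharp_{s,t}:=\delta f_{s,t}-f'_s\,\delta\eta_{s,t}.
\]
The deterministic controlled paths form the Banach space
$\mathscr D^{\beta,\beta'}_\eta$, with norm
\[
\|f\|_{\beta,\beta'}:=|f_0|+|f'_0|+|\delta f|_\beta+|\delta f'|_{\beta'}
+|f^\sharp|_{\beta+\beta'} .
\]
If $\tilde f$ is controlled by $\tilde\eta$, the distance $\|f;\tilde f\|_{\beta,\beta'}$
is defined by taking differences in each of these five terms. The derivative of a product
is always given by the Leibniz rule. Since
$(fg)^\sharp_{s,t}=f_sg^\sharp_{s,t}+f^\sharp_{s,t}g_s+\delta f_{s,t}\delta g_{s,t}$,
products of controlled paths are controlled, and in the deterministic case multiplication
is bounded and Lipschitz on bounded sets. All of this also applies with $(\gamma,\beta)$
in place of $(\beta,\beta')$.

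For a $p$-tuple $f=(f_j)$ we write $f\,\delta\eta=\sum_jf_j\,\delta\eta^j$ and
$f'\eta^{(2)}=\sum_{i,j}(f_j)'_i\,\eta^{(2),ij}$.

\begin{prop}[{Rough integral; \cite[Section 3]{FHL21}, \cite[Chapter 4]{FH20}}]
\label{prop:int}
Let $f\in\mathbf D^{\beta,\beta'}_\eta$. The Riemann sums of
$f_s\delta\eta_{s,t}+f'_s\eta^{(2)}_{s,t}$ converge in probability to a continuous adapted
process $\int f\,\ud\bfeta$, and
$r_{s,t}:=\int_s^tf\,\ud\bfeta-f_s\delta\eta_{s,t}-f'_s\eta^{(2)}_{s,t}$ satisfies
\begin{equation}\label{eq:negl}
r_{s,t}=O(h^{\gamma+\beta}),\qquad \E_sr_{s,t}=O(h^\theta).
\end{equation}
For deterministic $f$, both $r$, measured in $|\cdot|_\theta$, and
$(\int f\,\ud\bfeta,f)\in\mathscr D^{\gamma,\beta}_\eta$ are bounded and Lipschitz
functions of $(\bfeta,f)$ on bounded sets, uniformly over subintervals of $[0,T]$.
\end{prop}

\begin{defn}
We write $\ud X=b\,\ud t+\sigma\,\ud W+f\,\ud\bfeta$ if $X_0$ is $\mathcal F_0$-measurable
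with all moments, $b,\sigma\in\mathbb B$, $f\in\mathbf D^{\beta,\beta'}_\eta$, and the
corresponding integral identity holds. We then equip $X$ with the derivative $X':=f$.
\end{defn}

By \eqref{eq:negl}, such a process satisfies $\E_sX^\sharp_{s,t}=O(h^{2\gamma})$ and
belongs to $\mathbf D^{\gamma,\beta}_\eta$. All equations are understood in this sense,
which gives the solution classes of \cite{FGHT26}. In particular, $Z\in\mathbb B$ in
\eqref{eq:FBSDE}.

\begin{lemma}[Product rule]\label{lem:prod}
If $\ud X=b\,\ud t+\sigma\,\ud W+f\,\ud\bfeta$ and
$\ud Y=\tilde b\,\ud t+\tilde\sigma\,\ud W+\tilde f\,\ud\bfeta$ are real-valued, then
\[
\ud(XY)=(X\tilde b+Yb+\sigma\cdot\tilde\sigma)\,\ud t+(X\tilde\sigma+Y\sigma)\,\ud W
+(X\tilde f+Yf)\,\ud\bfeta .
\]
\end{lemma}

\begin{lemma}[Linear equations]\label{lem:lin}
Let $F$ (continuous) and $F^1\in\mathscr D^{\beta,\beta'}_\eta$ be deterministic square
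matrix coefficients, and prescribe an invertible value $\Psi_\tau$ at $\tau=0$ or
$\tau=T$. Then $\ud\Psi=F\Psi\,\ud t+F^1\Psi\,\ud\bfeta$ has a unique solution, called a
fundamental matrix of $(F,F^1)$. It is invertible at all times, and
\[
\ud\Psi^{-1}=-\Psi^{-1}F\,\ud t-\Psi^{-1}F^1\,\ud\bfeta .
\]
The paths $\Psi,\Psi^{-1}\in\mathscr D^{\gamma,\beta}_\eta$ are bounded and Lipschitz
functions of $(\bfeta,F^1)$ on bounded sets. For $b,\sigma\in\mathbb B$ and
$g\in\mathscr D^{\beta,\beta'}_\eta$,
\begin{equation}\label{eq:voc}
\begin{aligned}
&\ud X=(FX+b)\,\ud t+\sigma\,\ud W+(F^1X+g)\,\ud\bfeta\\
&\qquad\Longleftrightarrow\qquad
\ud(\Psi^{-1}X)=\Psi^{-1}(b\,\ud t+\sigma\,\ud W+g\,\ud\bfeta).
\end{aligned}
\end{equation}
\end{lemma}

In particular, \eqref{eq:state} and \eqref{eq:Ham} are well posed. The pair
$(\bar U,\bar V)$ is the first block column of the $2d\times2d$ fundamental matrix of
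\eqref{eq:Ham} with terminal value
$\left(\begin{smallmatrix}I&0\\ \bar G&I\end{smallmatrix}\right)$, and likewise for
$(U,V)$ with $G$ in place of $\bar G$.

\section{A linear rough system}\label{sec:Ham}

\subsection{The key estimate}

\begin{prop}\label{prop:key}
For every $t$, the matrix $U_t$ is invertible and $|U_t^{-1}|\lesssim1$. Under \ref{H2}
the same holds for $\bar U_t$.
\end{prop}

\begin{proof}
The system without interaction satisfies \ref{H2}, so it suffices to treat $\bar U$. Fix
$v\in\R^d$ and put $(x,y):=(\bar Uv,\bar Vv)$ and $w:=e^{-1}=\lambda^{-1}I$.
Lemma~\ref{lem:lin} gives $|y_t|\lesssim|v|$, $\lambda_t^{\pm1}\lesssim1$ and
$\ud w=-wC^\top\ud t-w(C^1)^\top\ud\bfeta$.

\smallskip\noindent\textbf{Step 1. (Energy identity)}
Because $w_t$ is scalar, the product rule gives
\[
\ud(x^\top wy)=-\lambda^{-1}\big(x^\top\bar Hx+y^\top\Gamma y\big)\,\ud t
+x^\top[D^\top,w]\,y\,\ud\bfeta .
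\]
The last integrand vanishes as a path. The $(i,j)$ entry of its Gubinelli derivative is
$x^\top[D_j^\top,w'_i]\,y=-\lambda^{-1}y^\top[C^1_i,D_j]\,x$. By \ref{H2}(c), the Riemann
sums defining the rough integral therefore tend to zero. Hence
\[
\lambda_t^{-1}x_t^\top y_t=\lambda_T^{-1}v^\top\bar Gv
+\int_t^T\lambda_s^{-1}\big(x_s^\top\bar H_sx_s+y_s^\top\Gamma_sy_s\big)\,\ud s .
\]
Using $\Gamma_s\succeq0$ and \ref{H2}(a), we deduce
\begin{equation}\label{eq:energy}
\int_t^T|\Gamma_sy_s|^2\,\ud s\lesssim\int_t^Ty_s^\top\Gamma_sy_s\,\ud s
\lesssim|x_t|\,|v| .
\end{equation}

\smallskip\noindent\textbf{Step 2. (Lower bound)}
Let $\Lambda$ be the fundamental matrix of $(A+C,D)$ with $\Lambda_T=I$. Applying
\eqref{eq:voc} to the equation for $x$, we get
\[
v=x_T=\Lambda_t^{-1}x_t-\int_t^T\Lambda_s^{-1}\Gamma_sy_s\,\ud s .
\]
By Cauchy--Schwarz and \eqref{eq:energy}, $|v|\lesssim|x_t|+(|x_t|\,|v|)^{1/2}$. Young's
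inequality gives $|v|\lesssim|x_t|=|\bar U_tv|$.
\end{proof}

\subsection{Well-posedness of the rough Riccati equation}

The next statement is Radon's lemma with a rough driver. It belongs to
Theorem~\ref{thm:main}(ii), but we do not need it to solve the game.

\begin{prop}\label{prop:Ric}
Equation \eqref{eq:Ric} has a solution on $[0,T]$ if and only if $\bar U_t$ is invertible
for all $t$. The solution is then unique and equals $\bar V\bar U^{-1}$.
\end{prop}

\begin{proof}
If $\bar U$ is invertible, put $\bar P:=\bar V\bar U^{-1}$. Then $\bar U$ is a fundamental
matrix of $(A+C-\Gamma\bar P,D)$, so
$\ud\bar U^{-1}=-\bar U^{-1}(A+C-\Gamma\bar P)\,\ud t-\bar U^{-1}D\,\ud\bfeta$. The
product rule for $\bar V\bar U^{-1}$ now gives \eqref{eq:Ric}. Conversely, let $\bar P$
solve \eqref{eq:Ric}, and let $\widehat U$ be the fundamental matrix of
$(A+C-\Gamma\bar P,D)$ with $\widehat U_T=I$. By the product rule,
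$(\widehat U,\bar P\widehat U)$ solves \eqref{eq:Ham}. Thus $\bar U=\widehat U$ is
invertible and $\bar V=\bar P\bar U$.
\end{proof}

\section{Solving the rough LQ MFG}

\subsection{The stochastic maximum principle}

\begin{thm}\label{thm:SMP}
Let $m\in\mathscr D^{\beta,\beta'}_\eta$. Then \eqref{eq:FBSDE} has a unique solution,
namely
\begin{equation}\label{eq:split}
X=x^m+UN,\qquad Y=y^m+VN,\qquad Z=VU^{-1}\Sigma .
\end{equation}
Here $(x^m,y^m)$ is deterministic, and $(x^m,y^m,0)$ is the solution of \eqref{eq:FBSDE}
with $(\xi,\Sigma)$ replaced by $(\E\xi,0)$. The control $\alpha^m:=-R^{-1}B^\top Y$ is
admissible, its state is $X$, and for every $a\in\mathcal A$,
\begin{equation}\label{eq:gap}
\E\int_0^T|a_t|^2\,\ud t\lesssim\mathcal J^m(\alpha^m+a)-\mathcal J^m(\alpha^m)
\lesssim\E\int_0^T|a_t|^2\,\ud t .
\end{equation}
In particular, $\alpha^m$ is the unique minimizer of $\mathcal J^m$.
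\end{thm}

\begin{proof}
\textbf{Step 1. (The rough FBSDE)}
Let $\Psi$ be the fundamental matrix of the homogeneous part of \eqref{eq:FBSDE} with
$\Psi_T=\left(\begin{smallmatrix}I&0\\G&I\end{smallmatrix}\right)$. Its first block column
is $(U,V)$. Let $z=(z^1,z^2)$ be the deterministic solution of the two differential
equations in \eqref{eq:FBSDE} with $\Sigma=Z=0$ and $z_T=(0,-\bar QSm_T)$. By
\eqref{eq:voc}, a triple $(X,Y,Z)$ satisfies the two differential equations if and only if
\[
\binom XY=z+\Psi\binom n{n^\circ},\qquad\text{where}\quad
\ud\binom n{n^\circ}=\Psi^{-1}\binom\Sigma Z\,\ud W .
\]
The terminal condition reads $n^\circ_T=0$. Since $n^\circ$ is a martingale, this means
$n^\circ\equiv0$. Equivalently, $n^\circ_0=0$ and $(\Sigma,Z)=(U\nu,V\nu)$, where $\nu$ is
the integrand of $n$. The initial condition then reads $\xi=z^1_0+U_0n_0$. By
Proposition~\ref{prop:key}, these conditions have exactly one solution:
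\[
n_0=U_0^{-1}(\xi-z^1_0),\qquad \nu=U^{-1}\Sigma,\qquad Z=VU^{-1}\Sigma\in\mathbb B .
\]
Thus $n=U_0^{-1}(\E\xi-z_0^1)+N$. As $N$ vanishes for the data $(\E\xi,0)$, this proves
\eqref{eq:split}.

\smallskip\noindent\textbf{Step 2. (Optimality)}
Clearly $\alpha^m\in\mathcal A$ has state $X$. The state of $\alpha^m+a$ is $X+\Delta$,
where $\ud\Delta=(A\Delta+Ba)\,\ud t+A^1\Delta\,\ud\bfeta$ and $\Delta_0=0$. With $K$ the
fundamental matrix of $(A,A^1)$ started from $I$,
\begin{equation}\label{eq:Delta}
\Delta_t=K_t\int_0^tK_s^{-1}B_sa_s\,\ud s .
\end{equation}
In the product rule for $\Delta^\top Y$ the rough terms cancel as controlled paths. Since
$B^\top Y=-R\alpha^m$, taking expectations leaves
\[
\E\Big[\Delta_T^\top(GX_T-\bar QSm_T)
+\int_0^T\Big(\Delta_t^\top(H_tX_t-\bar Q_tS_tm_t)+a_t^\top R_t\alpha^m_t\Big)\ud t\Big]=0 .
\]
The left-hand side is the part of $\mathcal J^m(\alpha^m+a)$ that is linear in
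$(\Delta,a)$. Therefore
\[
\mathcal J^m(\alpha^m+a)-\mathcal J^m(\alpha^m)
=\frac12\,\E\Big[\Delta_T^\top G\Delta_T
+\int_0^T\big(\Delta_t^\top H_t\Delta_t+a_t^\top R_ta_t\big)\,\ud t\Big],
\]
and \eqref{eq:gap} follows from \ref{H1} and \eqref{eq:Delta}.
\end{proof}

\subsection{The fixed point step}

The equilibrium mean is described by the forward-backward RDE
\begin{equation}\label{eq:FBRDE}
\left\{\begin{aligned}
\ud x&=\big((A+C)x-\Gamma y\big)\ud t+Dx\,\ud\bfeta,& x_0&=\E\xi,\\
\ud y&=-\big(\bar Hx+A^\top y\big)\ud t-(A^1)^\top y\,\ud\bfeta,& y_T&=\bar Gx_T .
\end{aligned}\right.
\end{equation}

\begin{thm}\label{thm:fix}
The solutions of the game, those of the rough McKean--Vlasov FBSDE and those of
\eqref{eq:FBRDE} are each in bijection with $\{v\in\R^d:\bar U_0v=\E\xi\}$. Hence each of
these problems has exactly one solution if and only if $\bar U_0$ is invertible, and the
equilibrium is then given by \eqref{eq:formula}. This is the case under \ref{H2}.
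\end{thm}

\begin{proof}
By Theorem~\ref{thm:SMP}, the first two problems both amount to finding $m$ for which the
solution of \eqref{eq:FBSDE} satisfies \eqref{eq:cons}. Since $\E X=x^m$ and
$(x^m)'=A^1x^m+C^1m$, condition \eqref{eq:cons} says that $m=x^m$ as controlled paths. In
that case $(x^m,y^m)$ solves \eqref{eq:FBRDE}. Conversely, let $(x,y)$ solve
\eqref{eq:FBRDE} and put $m:=x$. Then $(x,y,0)$ solves \eqref{eq:FBSDE} for the data
$(\E\xi,0)$, so $(x,y)=(x^m,y^m)$ by uniqueness, and $(x^m)'=Dx=m'$.

By uniqueness for terminal value problems, the solutions of \eqref{eq:FBRDE} are the pairs
$(\bar Uv,\bar Vv)$ with $\bar U_0v=\E\xi$, where $v=x_T$. Inserting them in
\eqref{eq:split} gives \eqref{eq:formula}. The last claim is
Proposition~\ref{prop:key}.
\end{proof}

\begin{rmk}
Under \ref{H2}, with $P:=VU^{-1}$, the control takes the feedback form
$\alpha^*=-R^{-1}B^\top\big(\bar Pm^*+P(X^*-m^*)\big)$. If $\xi$ and $\Sigma$ are
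deterministic, then $X^*_t$ is Gaussian with mean $m^*_t$ and covariance
$\int_0^t(U_tU_s^{-1}\Sigma_s)(U_tU_s^{-1}\Sigma_s)^\top\ud s$.
\end{rmk}

\subsection{On the commutator condition}

In \cite[Section 4.4]{FGHT26}, the matrix $e$ is commuted with $D^\top$ inside a rough
integral. As in Step 1 of the proof of Proposition~\ref{prop:key}, the commutator vanishes
as a path, while its Gubinelli derivative need not. Condition \ref{H2}(c) justifies this
step.

\begin{rmk}\label{rmk:c}
Given \ref{H2}(b), condition (c) holds in each of the following cases.
\begin{enumerate}[label=(\roman*)]
\item \emph{Every $C^1_i$ is scalar}, as in the examples for (S4-R) given in
\cite{FGHT26}. Then the commutators vanish.
\item \emph{$\eta$ is truly rough}, meaning that for a dense set of times $s$ and all
$u\ne0$, $\limsup_{t\downarrow s}|u\cdot\delta\eta_{s,t}|/h^{2\gamma}=\infty$. Indeed,
$\delta e_{s,t}=\lambda_s\sum_i(C^1_i)_s^\top\delta\eta^i_{s,t}+O(h^{2\gamma})$ is scalar,
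so the trace-free part of $\sum_i(C^1_i)_s\,\delta\eta^i_{s,t}$ is $O(h^{2\gamma})$. True
roughness and continuity then force (i).
\item \emph{$p=1$.} By the same bound on the trace-free part,
$[C^1,D]_s\,\delta\eta_{s,t}=O(h^{2\gamma})$. Since $\eta^{(2)}=\frac12(\delta\eta)^2$, the
sum in (c) is $O(h^{3\gamma})$.
\item \emph{$\bfeta$ is the canonical lift of a smooth path.} Then $\eta^{(2)}=O(h^2)$.
\end{enumerate}
\end{rmk}

\begin{exa}[Condition (c) cannot be dropped]\label{ex:area}
Let $d=p=\kappa=2$. Let $\bfeta$ be the pure area path, given by $\eta\equiv0$ and
$\eta^{(2)}_{s,t}=(t-s)\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This is
a standard element of $\mathscr C$, the limit of the lifts of
$\sqrt2\,n^{-1}(\cos n^2t,\sin n^2t)$; see \cite[Chapter 2]{FH20}. If $F^1$ is constant
with zero derivative and $u'=F^1u$, then the Riemann sums give
$\int F^1u\,\ud\bfeta=\int[F^1_2,F^1_1]u\,\ud t$.

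Take $B=R=I$ and
\[
Q=A^1_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
C^1_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and let all other coefficients, as well as $(A^1)'$ and $(C^1)'$, be zero. Then \ref{H1}
holds, $\bar H_t=0$, $\bar G=Q\succeq0$, and $e\equiv I$ because $C^1_1=0$. So (S4-R) of
\cite{FGHT26} holds if it is read only as an identity of paths. Since $A^1_2=0$, system
\eqref{eq:Ham} becomes
\[
\bar V\equiv Q,\qquad \frac{\ud}{\ud t}\bar U=J\bar U-Q,\qquad
J:=[C^1_2,A^1_1]=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Hence $\bar U_0=\exp(-TJ)\big(I+\int_0^T\exp(sJ)\,\ud s\;Q\big)$ and
$\det\bar U_0=1+\sin T$. Let $T=3\pi/2$. By Theorem~\ref{thm:fix}, the game has infinitely
many solutions if $\E\xi=0$, and none if $\E\xi$ lies outside the range of $\bar U_0$. By
Proposition~\ref{prop:Ric}, equation \eqref{eq:Ric} has no global solution.
\end{exa}

\section{Stability of the rough LQ MFG}

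Consider two sets of data $(\bfeta,A^1,C^1,\xi)$ and
$(\tilde{\bfeta},\tilde A^1,\tilde C^1,\tilde\xi)$, all other coefficients being shared.
Objects built from the second set carry a tilde. We write $\mathcal J^*$ for the
equilibrium cost and $\mathcal W_k$ for the $k$-Wasserstein distance over
$C^\gamma([0,T];\R^d)$.

\begin{thm}\label{thm:stab}
Let $k\in[2,\infty)$. Suppose that both sets of data satisfy \ref{H2} and \eqref{eq:M},
and that $\|\xi\|_k,\|\tilde\xi\|_k\le M$. Put
\[
\varepsilon:=\|\xi-\tilde\xi\|_k+\rho_\gamma(\bfeta,\tilde{\bfeta})
+\|A^1;\tilde A^1\|_{\beta,\beta'}+\|C^1;\tilde C^1\|_{\beta,\beta'} .
\]
Then
\[
\|m^*;\tilde m^*\|_{\gamma,\beta}+\big\|\|X^*-\tilde X^*\|_\gamma\big\|_k
+\big\|\|\alpha^*-\tilde\alpha^*\|_\infty\big\|_k+\mathcal W_k(\mu,\tilde\mu)
+|\mathcal J^*-\tilde{\mathcal J}^*|\lesssim\varepsilon .
\]
In particular, if $A^1,C^1$ are locally Lipschitz in $\bfeta$, then so is the
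It\^o--Lions--Lyons map $\bfeta\mapsto\mu$.
\end{thm}

The bound on the initial conditions is not displayed in \cite{FGHT26}, but any such
estimate requires it: for $\Sigma=0$ the cost $\mathcal J^*$ is quadratic in $\xi$.

\begin{proof}
Call a quantity \emph{stable} in a given norm if it is $\lesssim1$ for both sets of data
and its two values are at distance $\lesssim\varepsilon$. Bounded bilinear operations
preserve stability. By Lemma~\ref{lem:lin}, the paths $U,V,\bar U,\bar V$ are stable in
$\mathscr D^{\gamma,\beta}$, hence in $C^\gamma$. By Proposition~\ref{prop:key} and the
identity $U^{-1}-\tilde U^{-1}=U^{-1}(\tilde U-U)\tilde U^{-1}$, the path $U^{-1}$ is
stable in the supremum norm. For the same reason the matrix $\bar U_0^{-1}$ is stable.

For continuous deterministic $\phi$ and $l\in[2,\infty)$, the Burkholder--Davis--Gundy
inequality gives $\|\int_s^t\phi\Sigma\,\ud W\|_l\lesssim\|\phi\|_\infty h^{1/2}$. Fix
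$\gamma'\in(\gamma,\frac12)$ and $l\ge k$ with $\frac12-\frac1l>\gamma'$. Kolmogorov's
criterion yields
\[
\Big\|\,\Big\|\int_0^\cdot\phi\Sigma\,\ud W\Big\|_{\gamma'}\Big\|_k\lesssim\|\phi\|_\infty .
\]
Since $C^{\gamma'}$ is a separable subset of $C^\gamma$, the martingale $N$ is a
$C^\gamma$-valued random variable, and it is stable in $L^k(\Omega;C^\gamma)$. The first
three bounds now follow from \eqref{eq:formula}. The fourth holds because
$(X^*,\tilde X^*)$ is a coupling of $\mu$ and $\tilde\mu$. The fifth holds because the cost
\eqref{eq:cost} is a fixed bounded quadratic form in
$(m,X,\alpha)\in L^2(\Omega;C([0,T]))$.
\end{proof}

\section{Randomization}

Let $\Omega=\Omega'\times\Omega''$ carry the completed product measure, with
$W,\xi,\Sigma$ and $(\mathcal F_t)$ defined on $\Omega'$. Write $\E'$ for the expectation
on $\Omega'$. Let $W^\perp$ be a $p$-dimensional Brownian motion on $\Omega''$, with
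augmented filtration $(\mathcal F^\perp_t)$. Its Stratonovich lift $\Wp$ is an
$\mathcal F^\perp_T$-measurable random element of $\mathscr C$, and $W^\perp$ is almost
surely truly rough \cite[Chapters 3 and 6]{FH20}. We assume \ref{H3} in this section.

\begin{lemma}\label{lem:H3}
Assumption \ref{H2} holds for every $\bfeta\in\mathscr C$.
\end{lemma}

\begin{proof}
Fix a typical Brownian path. For smooth $\phi$, the path $\phi+n^{-1}W^\perp$ is truly
rough. Its Stratonovich lift converges in $\mathscr C$ to the canonical lift of $\phi$,
because the cross integrals are Riemann--Stieltjes integrals. So truly rough paths are
dense in $\mathscr C$. For these paths each $C^1_i(\bfeta)$ is scalar, by
Remark~\ref{rmk:c}(ii). By continuity the same holds for all $\bfeta$, which gives (c).
\end{proof}

Thus every $\bfeta$ has a unique equilibrium $(\alpha^*(\bfeta),m^*(\bfeta))$. Write
$\mathcal J^{\bfeta}$ for the cost functional with noise $\bfeta$ and mean flow
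$m^*(\bfeta)$, and put $\mathcal V(\bfeta):=\min_{\mathcal A}\mathcal J^{\bfeta}$. Call a
map on $\Omega'\times\mathscr C\times[0,T]$ \emph{jointly progressive} if it is
progressively measurable for $(\mathcal F_t\otimes\mathcal B(\mathscr C))_t$. Following
\cite{FGHT26}, let $\mathcal A^2$ be the set of jointly progressive $\alpha$ with
$\alpha(\bfeta)\in\mathcal A$ for every $\bfeta$, and let $\mathcal A^1\subset\mathcal A^2$
consist of the controls that do not depend on $\bfeta$. For $\alpha\in\mathcal A^2$, let
$X^\alpha(\bfeta)$ solve \eqref{eq:state} with control $\alpha(\bfeta)$ and mean flow
$m^*(\bfeta)$. The conditional cost is
\[
\mathcal J^\perp(\alpha):=\E\Big[\mathsf c^{m^*(\Wp)}\big(X^\alpha(\Wp),\alpha(\Wp)\big)
\,\Big|\,\mathcal F^\perp_T\Big].
\]
Conditional expectations of signed variables are taken through their positive and negative
parts, so no integrability over $\Omega''$ is required.

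\begin{thm}\label{thm:rand}
The map $\bfeta\mapsto(m^*,(m^*)')(\bfeta)\in C^\beta\times C^{\beta'}$ is continuous. The
control $\alpha^*$ has a version in $\mathcal A^2$, and $X^\alpha$ has a jointly
progressive version for every $\alpha\in\mathcal A^2$. With these versions, almost surely,
\begin{gather}
\mathcal J^\perp(\alpha^*)=\essinf_{\alpha\in\mathcal A^2}\mathcal J^\perp(\alpha)
=\essinf_{\alpha\in\mathcal A^1}\mathcal J^\perp(\alpha)=\mathcal V(\Wp),
\label{eq:values}\\
m^*_t(\Wp)=\E\big[X^*_t(\Wp)\,\big|\,\mathcal F^\perp_T\big],\qquad
(m^*)'_t(\Wp)=D_t(\Wp)\,\E\big[X^*_t(\Wp)\,\big|\,\mathcal F^\perp_T\big].
\label{eq:condcons}
\end{gather}
\end{thm}

For single-agent problems, identities of the type \eqref{eq:values} were obtained in
\cite{FLZ24,HZ25}.

\begin{proof}
\textbf{Step 1. (Measurability)}
The deterministic factors in \eqref{eq:N}, \eqref{eq:formula} and \eqref{eq:Delta} are
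continuous in $\bfeta$, by Lemma~\ref{lem:lin} and Proposition~\ref{prop:key}. This gives
the first claim. For the stochastic integral in \eqref{eq:N}, consider the jointly
progressive sums
\[
\sum_iU_{t_i}(\bfeta)^{-1}\int_{t_i\wedge t}^{t_{i+1}\wedge t}\Sigma\,\ud W,
\qquad t_i=i2^{-n}T .
\]
For fixed $\bfeta$, the path $U^{-1}$ is $\gamma$-H\"older. By Doob's inequality, the
uniform distance of these sums to $\int_0^tU^{-1}\Sigma\,\ud W$ is
$\lesssim2^{-n\gamma}$ in $L^2$, so it tends to zero almost surely. The pointwise limit,
set to zero where it does not exist, is therefore a jointly progressive version of the
integral. Now \eqref{eq:formula} provides the versions of $X^*$ and $\alpha^*$, and
\eqref{eq:Delta} with $a=\alpha-\alpha^*$ provides the version of $X^\alpha=X^*+\Delta$.

\smallskip\noindent\textbf{Step 2. (Conditioning)}
For measurable $f\ge0$ on $\Omega'\times\mathscr C$, Fubini's theorem gives
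\[
\E\big[f(\cdot,\Wp)\,\big|\,\mathcal F^\perp_T\big]
=\E'[f(\cdot,\bfeta)]\big|_{\bfeta=\Wp}.
\]
This turns \eqref{eq:cons} into \eqref{eq:condcons}. It also shows that
$\mathcal J^\perp(\alpha)=\mathcal J^{\bfeta}(\alpha(\bfeta))|_{\bfeta=\Wp}
\ge\mathcal V(\Wp)$ for every $\alpha\in\mathcal A^2$, with equality for $\alpha^*$.

\smallskip\noindent\textbf{Step 3. (Controls that ignore the common noise)}
It remains to bound the essential infimum over $\mathcal A^1$ from above. Let $(\bfeta_n)$
be dense in $\mathscr C$, and put $\alpha^n:=\alpha^*(\bfeta_n)\in\mathcal A^1$. For each
$\bfeta$, \eqref{eq:gap} and Theorem~\ref{thm:stab} give
\[
0\le\inf_n\mathcal J^{\bfeta}(\alpha^n)-\mathcal V(\bfeta)
\lesssim\inf_n\E'\int_0^T|\alpha^*_t(\bfeta_n)-\alpha^*_t(\bfeta)|^2\,\ud t=0 .
\]
The family is countable, so $\inf_n\mathcal J^\perp(\alpha^n)=\mathcal V(\Wp)$ almost
surely.
\end{proof}

\section{Outlook and conclusion}

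The rough LQ MFG is governed by the single matrix $\bar U_0$. In Theorems~\ref{thm:fix}
and~\ref{thm:stab}, assumption \ref{H2} serves only to bound its inverse. Since $\bar U_0$
is locally Lipschitz in the data, unique solvability is an open condition, and the
stability estimate holds near any data for which the game has exactly one solution. Any
other criterion for $\det\bar U_0\ne0$ would therefore give well-posedness and stability
with no further work.

\appendix
\section{Appendix}\label{app}

\subsection{Rough stochastic product rule}

\begin{proof}[Proof of Lemma~\ref{lem:prod}]
Write $r_{s,t}\approx0$ if $r_{s,t}$ is $\mathcal F_t$-measurable and satisfies
\eqref{eq:negl}. By H\"older's inequality, this property survives multiplication by $X_s$
or $Y_s$. The Riemann sums of such an $r$ tend to zero in $L^2$. Indeed, orthogonality of
martingale differences gives
$\|\sum r_{s,t}\|_2\le\sum\|\E_sr_{s,t}\|_2+(\sum\|r_{s,t}\|_2^2)^{1/2}$, and both $\theta$
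and $2(\gamma+\beta)$ exceed $1$.

By Proposition~\ref{prop:int},
\[
\delta X_{s,t}\approx\int_s^tb\,\ud u+\int_s^t\sigma\,\ud W
+f_s\delta\eta_{s,t}+f'_s\eta^{(2)}_{s,t}.
\]
In particular,
$\delta X_{s,t}=f_s\delta\eta_{s,t}+\int_s^t\sigma\,\ud W+O(h^{\gamma+\beta})$. The same
holds for $Y$, and so
\[
\delta X_{s,t}\,\delta Y_{s,t}\approx(f_s\delta\eta_{s,t})(\tilde f_s\delta\eta_{s,t})
+\int_s^t\sigma\cdot\tilde\sigma\,\ud u .
\]
Here each discarded term is either $O(h^{2\gamma+\beta})$, with $2\gamma+\beta\ge\theta$,
or is $O(h^{\gamma+1/2})$ and has zero conditional mean. Since $\bfeta$ is geometric, the
first term on the right equals
$\sum_{i,j}(f_i\tilde f_j+\tilde f_if_j)_s\,\eta^{(2),ij}_{s,t}$. Put
$g:=X\tilde f+Yf\in\mathbf D^{\beta,\beta'}_\eta$. From
$\delta(XY)=X_s\delta Y+Y_s\delta X+\delta X\,\delta Y$ we obtain
\begin{align*}
\delta(XY)_{s,t}\approx{}&\int_s^t(X_s\tilde b_u+Y_sb_u+\sigma_u\cdot\tilde\sigma_u)\,\ud u
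+\int_s^t(X_s\tilde\sigma_u+Y_s\sigma_u)\,\ud W_u\\
&+g_s\delta\eta_{s,t}+g'_s\eta^{(2)}_{s,t}.
\end{align*}
Sum over a partition and let its mesh tend to zero.
\end{proof}

\subsection{Linear RDEs}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
\textbf{Step 1. (Picard iteration)}
This is the usual argument, compare \cite[Chapter 8]{FH20}. Suppose first that
$\epsilon:=\min(\gamma-\beta,\beta-\beta')>0$. On an interval $[s,s+\ell]$ with $\ell\le1$,
put
\[
Lu:=\Big(\int_s^\cdot Fu\,\ud t+\int_s^\cdot F^1u\,\ud\bfeta,\;F^1u\Big).
\]
With all norms taken on this interval, Proposition~\ref{prop:int} and the definitions give
\[
\|Lu\|_{\gamma,\beta}\le c\,\|u\|_{\beta,\beta'},\qquad
\|u;\tilde u\|_{\beta,\beta'}\le|u_s-\tilde u_s|+|u'_s-\tilde u'_s|
+\ell^\epsilon\|u;\tilde u\|_{\gamma,\beta},
\]
where $c$ depends only on bounds for the data. If $c\,\ell^\epsilon\le\frac12$, then
$u\mapsto a+Lu$ is a contraction of the closed affine subspace
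$\{u_s=a,\ u'_s=F^1_sa\}$ of $\mathscr D^{\beta,\beta'}_\eta$, and its fixed point
satisfies $\|u\|_{\gamma,\beta}\lesssim|a|$. Since $\ell$ does not depend on $a$, finitely
many steps give a unique solution on $[0,T]$, with a bound that is uniform on bounded sets
of data. For the solutions $u,\tilde u$ belonging to two sets of data, the Lipschitz part of
Proposition~\ref{prop:int} gives, on each such interval,
\[
\|u;\tilde u\|_{\gamma,\beta}\lesssim|u_s-\tilde u_s|+\rho_\gamma(\bfeta,\tilde{\bfeta})
+\|F^1;\tilde F^1\|_{\beta,\beta'}+\ell^\epsilon\|u;\tilde u\|_{\gamma,\beta}.
\]
For small $\ell$ the last term is absorbed, and iteration gives the Lipschitz estimate.

If $\epsilon=0$, lower $\beta$ and $\beta'$ slightly, so that $\epsilon>0$ and still
$\theta>1$, and apply the above. The bounds and Lipschitz estimates for the original
exponents then follow from $u'=F^1u$ and
$u^\sharp_{s,t}=\int_s^tFu\,\ud t'+(F^1u)'_s\eta^{(2)}_{s,t}+r_{s,t}$, with $r$ as in
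Proposition~\ref{prop:int}.

\smallskip\noindent\textbf{Step 2. (Inverse and variation of constants)}
Let $\Psi_0=I$. Step 1, applied to the transposed equation, also yields a solution of
$\ud\Theta=-\Theta F\,\ud t-\Theta F^1\,\ud\bfeta$, $\Theta_0=I$, with the same estimates.
The product rule gives $\ud(\Theta\Psi)=0$, so $\Theta=\Psi^{-1}$. Other prescribed values
are obtained by multiplying $\Psi$ on the right by a constant matrix. The two implications
in \eqref{eq:voc} are the product rule applied to $\Psi^{-1}X$ and to $\Psi(\Psi^{-1}X)$.
Finally, \eqref{eq:voc} with $b=\sigma=g=0$ gives uniqueness for either choice of $\tau$.
\end{proof}

\end{document}
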